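\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{From Poincar\'e's retrograde orbits to the Schubart orbit in the planar three-body problem with two equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1976 H\'enon found numerically that hierarchical retrograde orbits of the three-body problem are joined to Schubart's rectilinear orbit by a family of relative periodic solutions. We prove that such a family exists for the masses $(1,m,m)$ when $m\ge 50$ and when $m$ is sufficiently small. For these masses it meets every level of negative energy and nonzero angular momentum, up to scaling and reflection. For every $m>0$ we show that the hierarchical orbits continue without collision through all rotation angles in $(0,2\pi)$, until they reach a Broucke--H\'enon orbit or a Schubart orbit. For $m\ge 50$ the Broucke--H\'enon orbit does not exist, and the action minimizer expected to produce it has a collision.
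\end{abstract}

{\bf AMS classification number:} 70F07, 70F16, 70H12, 37N05, 34C25

\section{Introduction}
Since the figure-eight orbit of Chenciner and Montgomery \cite{CM}, action minimization has given existence proofs for many periodic orbits that were known only numerically. Computations also show that these orbits lie in families joining very different kinds of motion. Such connections are harder to prove, because a minimizer may jump when a parameter varies. The one from Lagrange's triangle to the figure-eight was first established with computer assistance \cite{CGH}.

An older example is the retrograde family of Broucke \cite{Br}, Hadjidemetriou \cite{Ha} and H\'enon \cite{He}. At one end, a distant body circles a close binary that turns the other way. These are periodic orbits of the first kind in the sense of Poincar\'e \cite{Po}. For equal masses H\'enon followed the family numerically to its other end, the rectilinear orbit of Schubart \cite{Sch}, in which one body bounces between the other two. On the way it passes through an absolutely periodic solution, the Broucke--H\'enon orbit. The analogous family for two small planets is computed in \cite{HV}.

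The known global results concern individual orbits. Chen \cite{Ch} and Chen and Lin \cite{CL} obtained retrograde orbits as minimizers for many masses and rotation angles. Moeckel \cite{Mo} and Venturelli \cite{Ve} proved the existence of the Schubart orbit. For masses $(1,m,m)$, Kuang and Yan \cite{KY} found a collision-free retrograde minimizer for every rotation angle in $(0,2\pi)$, by showing that its Jacobi vectors stay in adjacent quadrants. At the angle $2\pi$ the minimizer is a Schubart orbit if it has a collision, and a Broucke--H\'enon orbit otherwise \cite{KOXY}. In connection with a problem of Venturelli \cite{AIM}, it is asked in \cite{KY} whether it is collision-free. To our knowledge, the connection between the two ends of the family has not been proved for any masses.

Let $q_j=x_j+iy_j\in\mathbb C$ be the positions, with center of mass at the origin. After a change of the time unit, the masses are $(\nu,\mu,\mu)$ with
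\[\nu=\frac1{2m+1},\qquad \mu=\frac m{2m+1}.\]
Put
\[a=q_2-q_1,\qquad b=q_3-q_2,\qquad c=q_3-q_1,\qquad p=\tfrac12(a+c).\]
Then $b,p$ are Jacobi coordinates, and $q_1=-2\mu p$, $q_2=\nu p-b/2$, $q_3=\nu p+b/2$.

\medskip
\textbf{Notations:}
\begin{itemize}
\item For $z\in\{a,b,c,p\}$ we write $z=x_z+iy_z=r_ze^{i\theta_z}$, $\rho_z=r_z^{-3}$ and $h_z=z\wedge\dot z=r_z^2\dot\theta_z$. We set $L=\max(r_a,r_b,r_c)$. The $j$-th open quadrant is $\mathsf Q_j$.
\item A \textbf{symmetric arc} of angle $\theta$ is a collision-free solution on $[0,T]$ with
\begin{gather}
a(0)>0,\quad b(0)>0,\quad \dot a(0),\dot b(0)\in i\mathbb R,\label{S1}\\
e^{-i\theta}p(T)>0,\quad ie^{-i\theta}b(T)>0,\quad \dot r_b(T)=\dot r_p(T)=0.\label{S2}
\end{gather}
It goes from a collinear configuration to an isosceles one. Reflections at its ends extend it to a solution with $q(t+4T)=e^{4i\theta}q(t)$, so the rotation angle is $4\theta$.
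\item A \textbf{retrograde arc} is a symmetric arc with $0<\theta\le\pi/2$ and $h_p(T)>0$, such that $b\in\mathsf Q_4$ and $p\in\mathsf Q_1$ for $0<t<T$. If $\theta=\pi/2$, it is a \textbf{Broucke--H\'enon arc}.
\item A \textbf{Schubart arc} is a solution on $(0,T]$ along the $x$-axis, with $x_2<x_1<x_3$, which starts at a binary collision of bodies 1 and 2 and satisfies $\dot x_3(0)=0$ and $p(T)=\dot b(T)=0$. It is a quarter of a Schubart orbit.
\end{itemize}
We freely use the scaling $q(t)\mapsto\lambda q(\lambda^{-3/2}t)$. In statements about convergence or connectedness, arcs have $T=1$ and carry the uniform topology.

Our main theorem is the connection between the two ends.

\begin{theorem}\label{main}
There is $m_0>0$ with the following property. If $m\le m_0$ or $m\ge50$, there is a connected set of symmetric arcs that contains the Poincar\'e arcs defined below and has a Schubart arc in its closure.
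\end{theorem}

\begin{corollary}\label{levels}
For these masses, every energy $E<0$ and angular momentum $J\ne0$ are attained together by a collision-free relative periodic orbit of this family, after scaling and reflection.
\end{corollary}

The main step holds for all mass ratios.

\begin{theorem}\label{cont}
Let $m>0$.
\begin{itemize}
\item[(a)] For each sufficiently small $\theta>0$ there is exactly one retrograde arc, called a Poincar\'e arc. It depends continuously on $\theta$. As $\theta\to0$, $b$ tends to a clockwise quarter circle and $r_p\sim\theta^{-2/3}$.
\item[(b)] Among retrograde arcs with $\theta<\pi/2$, let $\mathcal C_m$ be the connected component of the Poincar\'e arcs. It contains arcs of every angle in $(0,\pi/2)$. On each of them the polar angle of body 1 is strictly increasing.
\item[(c)] Every sequence in $\mathcal C_m$ with $\theta\to\pi/2$ has a subsequence converging to a Broucke--H\'enon arc or to a Schubart arc.
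\end{itemize}
\end{theorem}

When body 1 is light, the first alternative in (c) cannot occur.

\begin{theorem}\label{noBH}
If $m\ge50$, there is no Broucke--H\'enon arc.
\end{theorem}

For these masses the question of \cite{KY} therefore has a negative answer.

\begin{corollary}\label{mini}
Let $m\ge50$. Consider the $H^1$ paths on $[0,1]$ that start on the $x$-axis with $x_1\le x_2\le x_3$ and end with $b\in\mathbb R$, $p\in i\mathbb R$. Every action minimizer in this class has a collision. By \cite{KOXY}, it is thus a quarter of a Schubart orbit.
\end{corollary}

\begin{remark}
Theorem \ref{main} does not cover all masses, and $m_0$ is not explicit. For $m_0<m<50$, and in particular for H\'enon's value $m=1$, we prove only Theorem \ref{cont}. What remains open there is the last part of the family, from a Broucke--H\'enon arc to the Schubart arc. We do not claim that $\mathcal C_m$ is a smooth curve or that its members are minimizers.
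\end{remark}

\begin{remark}
The quadrants come from \cite{KY,KOXY}, where they are derived from minimality. Here they serve as a nodal property preserved under continuation, in the manner of Rabinowitz \cite{Ra}. As we have no action estimates, collisions must be excluded from the differential equations alone.
\end{remark}

Section \ref{geo} establishes the geometric properties of retrograde arcs and proves Theorem \ref{cont}. Section \ref{app} treats large and small $m$ and proves the other statements.

\section{The Jacobi coordinates and geometric properties of retrograde arcs}\label{geo}
In this section $m$ is fixed, and implied constants may depend on it. The equations of motion are
\begin{equation}\label{eq1}
\ddot b=-2\mu\rho_bb+\nu(\rho_aa-\rho_cc),\qquad \ddot p=-\tfrac12(\rho_aa+\rho_cc).
\end{equation}
With $\sigma=(\rho_a+\rho_c)/2$ and $\tau=(\rho_a-\rho_c)/2$, they become
\begin{equation}\label{eq2}
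\ddot b=-(2\mu\rho_b+\nu\sigma)b+2\nu\tau p,\qquad \ddot p=-\sigma p+\tfrac12\tau b.
\end{equation}
Put $D=b\wedge p=b\wedge a=c\wedge a$. The torques are
\begin{equation}\label{torque}
\dot h_a=\mu D(\rho_c-\rho_b),\quad \dot h_c=\mu D(\rho_b-\rho_a),\quad \dot h_b=2\nu\tau D,\quad \dot h_p=-\tfrac12\tau D.
\end{equation}
The kinetic energy, potential and angular momentum are
\[K=\tfrac\mu4|\dot b|^2+\mu\nu|\dot p|^2,\qquad U=\frac{\mu^2}{r_b}+\frac{\mu\nu}{r_a}+\frac{\mu\nu}{r_c},\qquad J=\tfrac\mu2h_b+2\mu\nu h_p.\]
The moment of inertia is stationary at both ends of a symmetric arc. The Lagrange--Jacobi identity then gives $\int_0^T(2K-U)\,dt=0$, so
\begin{equation}\label{energy}
E=K-U=-\frac1T\int_0^TK\,dt<0.
\end{equation}

Call a collision-free solution \emph{admissible} if it satisfies \eqref{S1} and has $b\in\overline{\mathsf Q_4}$, $p\in\overline{\mathsf Q_1}$ throughout. For such a solution $y_a\ge0$ and $x_c\ge0$, and $x_3=\nu x_c+\mu x_b\ge0$ satisfies
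\begin{equation}\label{x3}
\ddot x_3=-\nu\rho_cx_c-\mu\rho_bx_b\le-x_3/L^3,\qquad \dot x_3(0)=0.
\end{equation}
Hence $x_3$ is concave and $\dot x_3<0$ for $t>0$. The time interval is therefore bounded. By Sturm comparison its length is at most $\frac\pi2\sup L^{3/2}$.

The first lemma is a form of the non-tangency argument of \cite{KY}.

\begin{lemma}\label{strict}
If an admissible solution does not lie on the $x$-axis, then none of $x_b$, $-y_b$, $x_p$, $y_p$ has a double zero, even at an end point. In particular these four functions and $D$ are positive at interior times.
\end{lemma}
\begin{proof}
Since $r_c^2-r_a^2=2b\cdot p$, we have $\tau=\kappa(x_bx_p+y_by_p)$ with $\kappa>0$ continuous. Insert this in \eqref{eq2}. For example,
\[\ddot y_p=(-\sigma+\tfrac12\kappa y_b^2)y_p+\tfrac12\kappa x_bx_py_b,\]
and the last term is nonpositive. In the same way, each of the four functions satisfies $f\ge0$ and locally $\ddot f\le Cf$. By Gronwall's inequality, a double zero forces $f\equiv0$. This is impossible for $x_b$ and $x_p$ by \eqref{S1}. If one of $y_b,y_p$ vanishes identically, so does the other, by \eqref{eq2} and $\tau(0)>0$.
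\end{proof}

Take the polar angles continuous and zero at $t=0$, and set
\[\phi_a=\theta_a-\frac\pi6,\qquad \phi_b=\theta_b+\frac\pi2,\qquad \phi_c=\theta_c+\frac\pi6.\]
On an equilateral triangle with $D>0$, all three equal $\theta_p$.

\begin{lemma}\label{maxp}
Let an admissible solution not lie on the $x$-axis. On any compact time interval, the largest and the smallest value taken by the three functions $\phi_z$ are attained at end points.
\end{lemma}
\begin{proof}
The angles of the triangle at bodies 1, 2, 3 are $\theta_a-\theta_c$, $\pi-\theta_a+\theta_b$ and $\theta_c-\theta_b$. A longer side faces a larger angle. So \eqref{torque} shows that $\dot h_a$ has the sign of $2\phi_a-\phi_b-\phi_c$, and likewise for every permutation of $a,b,c$.

Suppose the largest value is taken at an interior time, say by $\phi_a$. There $h_a=0$ and $\dot h_a\le0$, so the three angles agree. Each is then at a maximum, and $h_a=h_b=h_c=0$. The solution is thus an equilateral homothetic one, contrary to \eqref{S1}. The smallest value is treated in the same way.
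\end{proof}

If a retrograde arc has apex angle $\gamma$ at time $T$, then
\[(\phi_a,\phi_b,\phi_c)(0)=(-\tfrac\pi6,\tfrac\pi2,\tfrac\pi6),\qquad (\phi_a,\phi_b,\phi_c)(T)=(\theta+\varepsilon,\theta,\theta-\varepsilon),\]
where $\varepsilon=\gamma/2-\pi/6\in(-\pi/6,\pi/3)$. Consequently
\begin{equation}\label{thetaa}
\theta_a\le\tfrac\pi6+\max(\tfrac\pi2,\theta+|\varepsilon|).
\end{equation}
The next lemma prevents the triangle from collapsing near time $T$.

\begin{lemma}\label{ell}
On a retrograde arc, suppose $|\phi_z(t')-\theta|\le\pi/2$ for $z=a,b,c$. Then
\[\ell=\mu\nu r_a\cos(\phi_a-\theta)+\mu^2r_b\cos(\phi_b-\theta)+\mu\nu r_c\cos(\phi_c-\theta)\]
is nondecreasing on $[t',T]$. In particular $L\ge\ell(t')$ there.
\end{lemma}
\begin{proof}
The function $\ell$ is the mass scalar product of $q$ with the equilateral configuration of unit side for which all $\phi_z=\theta$. The Jacobi vectors of that configuration are parallel to $b(T)$ and $p(T)$, so $\dot\ell(T)=0$ by \eqref{S2}. Newton's equations give
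\[\ddot\ell=-\mu\nu\frac{\cos(\phi_a-\theta)}{r_a^2}-\mu^2\frac{\cos(\phi_b-\theta)}{r_b^2}-\mu\nu\frac{\cos(\phi_c-\theta)}{r_c^2}.\]
By Lemma \ref{maxp}, this is nonpositive on $[t',T]$.
\end{proof}

We now show that the condition $h_p(T)>0$ cannot be lost under continuation.

\begin{lemma}\label{star}
If an admissible solution satisfies \eqref{S2} with $0<\theta\le\pi/2$, then $h_p(T)\ne0$. If $h_p(T)>0$, then $h_p>0$ on $[0,T]$.
\end{lemma}
\begin{proof}
Lemma \ref{strict} applies, and $\tau$ has the sign of $\phi_b-\theta_p$.

Suppose $h_p(T)=0$, so that $\dot p(T)=0$. Then $0>2\dot x_3(T)=-\dot\theta_b(T)y_b(T)$, whence $h_b(T)<0$. Thus $\tau>0$ just before $T$. On any interval $(t,T)$ where $\tau>0$, \eqref{torque} gives $h_p>0>h_b$, so $\phi_b-\theta_p$ is decreasing there. It follows that $\tau>0$ on all of $[0,T)$. By \eqref{eq2}, $y_a=y_p-y_b/2$ is then concave. Since $\dot y_a(T)=-\dot\theta_b(T)x_b(T)/2>0$, we have $\dot y_a>0$ throughout.

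Let $W=-\dot x_p$. Then $W(0)=W(T)=0$, and $\dot W>0$ wherever $x_a\ge0$. So $x_a<0$ at the first positive zero $t_2$ of $W$. Let $t_1$ be the last zero of $x_a$ before $t_2$, and put
\[G=h_a-y_a\dot x_3=x_a\dot y_a+(1+\nu)y_aW.\]
We have $G(t_1)>0>G(t_2)$. But $D=x_by_a-y_bx_a\le x_by_a$ on $[t_1,t_2]$, so
\[\dot G=\mu\rho_cD+\mu\rho_b(x_by_a-D)+\nu\rho_cx_cy_a-\dot y_a\dot x_3>0.\]
This contradiction proves the first claim.

Now let $h_p(T)>0$ and $g=\min(\theta_p,\phi_b)$. At an interior local minimum of $g$, \eqref{torque} would force $\theta_p=\phi_b$ and $h_p=h_b=0$. The motion would then be isosceles for all time. So $g$ has no such minimum.

Lemma \ref{strict} gives $h_p(0)>0$. Suppose $h_p(t_0)\le0$ at an interior time. Since $h_p$ increases while $\theta_p>\phi_b$, we may move $t_0$ backward and assume $\theta_p(t_0)\le\phi_b(t_0)$. We claim that $g<g(t_0)$ just after $t_0$. This is clear from \eqref{torque} unless $h_p=0$ and $\theta_p=\phi_b$ at $t_0$. In that case either $h_b(t_0)<0$ and $\phi_b$ decreases, or $h_b(t_0)>0$ and $h_p$ becomes negative. This proves the claim. Also $g\le\theta_p<g(T)$ just before $T$. Hence $g$ has a minimum inside $(t_0,T)$, a contradiction.
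\end{proof}

Next we classify close encounters.

\begin{lemma}\label{close}
Consider retrograde arcs with angles $\theta_n$. Suppose $r_z(t_n)/L(t_n)\to0$ for a side $z\in\{a,b,c\}$ and some times $t_n$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $z=b$ and $\theta_n\to0$. With $T=1$, we have $r_p\to\infty$, $\dot p$ is bounded, and $b$ converges in $C^1$ to $b_*(t)=(8\mu/\pi^2)^{1/3}e^{-i\pi t/2}$.
\item[(ii)] $z=a$, $\theta_n\to\pi/2$ and $\gamma_n\to\pi$. Moreover $t_n=O(r_a(t_n)^{3/2})$ and $r_a(0)/L(0)\to0$. There are times $t_n'$ at which $(\theta_a,\theta_b,\theta_c)\to(\pi,0,0)$, and $L/L(0)\to1$ uniformly on $[0,t_n']$.
\end{itemize}
\end{lemma}
\begin{proof}
Scale so that $r_z(t_n)=1$. By \eqref{energy}, all velocities at $t_n$ are bounded, and the Kepler energy of $z$ is at most $o(1)$. On bounded time intervals around $t_n$, the distance to the third body is $(1+o(1))L(t_n)\to\infty$, and its direction changes by $o(1)$.

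Use the Levi-Civita variables $z=w^2$ and $'=|w|^2\,d/dt$, in which the equations are regular at $w=0$. A subsequence converges, on a closed interval $I$, to a solution of
\[w''=\tfrac12Hw,\qquad 2|w'|^2=M_z+H|w|^2,\qquad H\le0,\]
where $M_z$ is the mass of the pair. Each side stays in a fixed half-plane, so $w$ stays in a closed sector of opening $\pi/2$. Neither a centered ellipse, possibly flat, nor a full line fits in such a sector. Hence $I$ has a finite end. It corresponds to $t=0$ or $t=T$, at bounded time from $t_n$, and $r_z/L\to0$ there as well. Since $r_c(0)=L(0)$ and $r_a(T)=r_c(T)\ge L(T)/2$, either $z=b$, or $z=a$ and the end is $t=0$.

Repeat the construction at this end. Now $w\ne0$ and $w\cdot w'=0$ at an end of $I$. If $I$ is unbounded, then $H=0$ and $z$ turns through $\pi$ in the limit. This is impossible for $b$. For $a$ it gives (ii), by \eqref{thetaa} and a diagonal choice of $t_n'$.

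If $I$ is bounded, then $z=b$ and $\theta_n\to0$. Here $w\neq0$ at the other end too, since otherwise rescaling at that end would give an unbounded interval. So the limit is a Kepler arc joining two apsides and turning through $-\pi/2$. It must be circular, which gives (i).
\end{proof}

We shall use the following results of Sundman and Siegel \cite[\S\S6, 12, 13]{SM}. If a solution ends in a triple collision at time $T_*$, then $J=0$, the velocities are $O((T_*-t)^{-1/3})$, and $(T_*-t)^{-2/3}q(t)$ converges to a central configuration. If that configuration is collinear, the whole motion lies on a fixed line.

\begin{proposition}\label{compact}
Every sequence of retrograde arcs has a subsequence which either satisfies (i) of Lemma \ref{close}, or converges to a retrograde arc, or has $\theta_n\to\pi/2$ and converges to a Schubart arc.
\end{proposition}
\begin{proof}
We may assume $\theta_n\to\theta\in[0,\pi/2]$. In Steps 1--3 we suppose that all ratios $r_z/L$, $z=a,b,c$, are bounded below. Scale so that $L(0)=1$. By \eqref{energy} we may assume that the initial data converge. Let $q$ be the solution with the limit data, and $[0,T_*)$ its maximal interval. We may also assume $T_n\to T\in[0,\infty]$.

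\textbf{Step 1:} If $T<T_*$, the limit is a retrograde arc.

The limit is admissible on $[0,T]$ and $r_a(T)=r_c(T)$. So $T>0$, and the limit does not lie on the $x$-axis, where $r_a<r_c$ would persist. We have $\dot p(T)=i\Lambda e^{i\theta}$ with $\Lambda\ge0$, so $\dot y_p(T)\ge0$. Lemma \ref{strict} then forces $y_p(T)>0$. Thus $\theta>0$ and \eqref{S2} holds. Lemmas \ref{strict} and \ref{star} give the remaining conditions.

If instead $T\ge T_*$, then $q$ is admissible on $[0,T_*)$. Hence $T_*<\infty$, and $q$ ends in a triple collision. We exclude both possible limit shapes.

\textbf{Step 2:} The limit shape is not equilateral.

Suppose it is. Then Lemma \ref{strict} applies to $q$, and $J=0$ gives $h_b=-4\nu h_p$. By \eqref{torque},
\[\frac d{dt}\big[(\theta_p-\phi_b)h_p\big]\ge h_p^2/r_p^2,\]
and the bracket tends to $0$ as $t\to T_*$. If $h_p$ vanished at some time, it would vanish at all later times. This contradicts analyticity and $h_p(0)>0$. So $\theta_p$ increases from $0$ and $\phi_b$ decreases from $\pi/2$. The common limit of $\phi_a,\phi_b,\phi_c$ therefore lies in $(0,\pi/2)$, at distance less than $\pi/2$ from $\theta$.

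Fix $t'$ close to $T_*$. For large $n$, Lemma \ref{ell} bounds $L$ below on $[t',T_n]$ by a positive constant independent of $n$. This contradicts the collision.

\textbf{Step 3:} The limit shape is not collinear.

Suppose it is. Then $q$ lies on the $x$-axis with body 2 in the middle. On each retrograde arc, $f=(-y_b,y_p)^{\mathsf T}$ has positive entries at interior times and satisfies
\[\ddot f=-Af,\qquad A=\begin{pmatrix}2\mu\rho_b+\nu\sigma&2\nu\tau\\ \tau/2&\sigma\end{pmatrix}.\]
Along $q$, the matrix $(T_*-t)^2A$ tends to the value $A_0$ of $A$ at the limit central configuration. Its entries are positive. We check that its top eigenvalue $\lambda$ exceeds $1/4$. This is the known spiraling property of this Euler configuration; see \cite{MM}.

At that configuration put $\xi=b/(2p)\in(0,1)$. The vector $(-b,p)^{\mathsf T}$ is an eigenvector with eigenvalue $2/9$. Thus
\[\tfrac29=\sigma-\tau\xi=2\mu\rho_b+\nu\sigma-\nu\tau/\xi,\qquad \lambda=\sigma+\nu\tau/\xi,\]
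and so
\[\tfrac92\lambda-1>\frac\tau\sigma\Big(\xi+\frac\nu\xi\Big),\qquad \frac\tau\sigma=\frac{3\xi+\xi^3}{1+3\xi^2}\in(\xi,3\xi).\]
The lower bound exceeds $1/8$ if $\nu\ge1/8$. It also does if $\xi\ge1/4$, since then $\tau/\sigma>1/2$. In the remaining case we would have $\frac78\rho_b<2\mu\rho_b<(1+2\nu)\sigma<\frac54\rho_a$, whereas $\rho_b/\rho_a=((1-\xi)/2\xi)^3>27/8$. Hence $\lambda>1/4$.

Let $k$ be a positive left eigenvector for $\lambda$, and fix $\lambda'\in(1/4,\lambda)$. There is $t'<T_*$ such that, for each $t''\in(t',T_*)$ and all large $n$, the positive function $g=kf$ satisfies
\[\ddot g+\lambda'(T_*-t)^{-2}g\le0\quad\text{on }[t',t''].\]
The corresponding Euler equation oscillates at $T_*$. Taking $t''$ close to $T_*$ contradicts Sturm's theorem.

\textbf{Step 4:} If (ii) of Lemma \ref{close} holds, a subsequence converges to a Schubart arc.

Since $\theta_n\to\pi/2$, every close encounter along the sequence is of type (ii). At $t_n'$ and at $T_n$, all $\phi_z$ are within $\pi/3+o(1)$ of $\theta_n$. Lemmas \ref{maxp} and \ref{ell} show that $\ell\asymp L$ on $[t_n',T_n]$ and that $\ell$ is nondecreasing there. Thus $L(0)\lesssim L(t)\lesssim L(T_n)$ for all $t$. Also
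\[L(0)\ge x_3(0)\ge x_3(T_n)\ge\tfrac12r_b(T_n)\sin\theta_n\gtrsim L(T_n).\]
So $L\asymp1$ after scaling to $L(0)=1$, and $T_n$ is bounded by \eqref{x3}. There is no close encounter at $T_n$, so $E$ is bounded. By \eqref{energy}, $\int K\,dt\lesssim T_n$. As $|a(T_n)-a(0)|\gtrsim1$, this also bounds $T_n$ below.

Rescale to $T=1$. The arcs are bounded in $H^1$, so a subsequence converges uniformly. By (ii), the limit has $a(0)=0$, $b(0)>0$ and no collision in $(0,1]$, where the convergence is locally $C^2$. Since $\gamma_n\to\pi$, we have $p(1)=0$, and $\dot p(1)$ is real. The proof of Lemma \ref{strict} gives $y_p\equiv0$, and then $y_b\equiv0$. Hence $\dot b(1)=0$, and $a<0<c$ on $(0,1]$. Finally, $\ddot x_3$ is uniformly bounded near $t=0$, so $\dot x_3(0)=0$ in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Take $T=1$. Initial data satisfying \eqref{S1} form an open subset of $\mathbb R^4$. Symmetric arcs are zeros of the shooting map
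\[F_\theta=\big(\operatorname{Re}(e^{-i\theta}b),\ \operatorname{Im}(e^{-i\theta}\dot b),\ \operatorname{Im}(e^{-i\theta}p),\ \operatorname{Re}(e^{-i\theta}\dot p)\big)\big|_{t=1}.\]

(a) By Proposition \ref{compact}, retrograde arcs with $\theta\to0$ satisfy (i) of Lemma \ref{close}. Put $R=p(0)$ and $\Lambda=|\dot p(1)|$. Since $\ddot p=-\rho_pp+O(R^{-4})$,
\[\Lambda\sin\theta=-\dot x_p(1)\sim R^{-2},\qquad \Lambda\cos\theta=y_p(1)+O(R^{-3}),\qquad y_p(1)\sim R\theta.\]
Hence $\Lambda\sim R\theta$ and $R^3\theta^2\to1$. Writing $p(0)=\theta^{-2/3}P$ and $\dot p(0)=i\theta^{1/3}V$, we get $(P,V)\to(1,1)$.

Multiply the last two components of $F_\theta$ by $\theta^{-1/3}$ and $\theta^{-4/3}$. As $\theta\to0$, they converge in $C^1$, in the variables $(b(0),\dot b(0),P,V)$, to $(V-P,\,V-P^{-2})$. This map has a nondegenerate zero at $(1,1)$. The first two components converge to the shooting map of the Kepler problem for $b$, of which $b_*$ is a nondegenerate zero. Indeed, a variation in the kernel has radial part satisfying $\delta\ddot r+(\pi/2)^2\delta r=\text{const}$, with $\delta\dot r=0$ at both ends. So $\delta r$ is constant, the variation is tangent to the circular orbits, and it changes the final angle unless it is zero.

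The implicit function theorem now gives a unique nearby zero for small $\theta$, and this zero is nondegenerate. It is a retrograde arc, because $b$ is $C^1$-close to $b_*$ and $\dot y_p\sim\theta^{1/3}>0$.

(b) Fix a small $\theta_0$ and any $\theta_1\in(\theta_0,\pi/2)$. Let $\mathcal S$ be the set of retrograde arcs with $\theta_0\le\theta\le\theta_1$. It is compact by Proposition \ref{compact}. By Lemma \ref{strict} it is open in the zero set of $F$ over this interval.

Suppose the component of the Poincar\'e arc at $\theta_0$ does not reach $\theta_1$. Then some open and closed subset of $\mathcal S$ contains that arc and misses the slice $\theta=\theta_1$. On an isolating neighborhood of this subset, the Brouwer degree of $F_\theta$ is $\pm1$ at $\theta_0$ and $0$ at $\theta_1$. This contradicts homotopy invariance. The statement about body 1 is Lemma \ref{star}.

Part (c) follows from Proposition \ref{compact}.
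\end{proof}

\section{Applications to two ranges of masses}\label{app}
It remains to study Broucke--H\'enon arcs. For such an arc write
\[b(T)=2S,\qquad p(T)=iY,\qquad \dot b(T)=2i\omega,\qquad \dot p(T)=-\Lambda.\]
All four numbers are positive by Lemma \ref{strict}, and $h_a(T)=h_c(T)=v:=\Lambda Y+\omega S$. We use the backward time $s=T-t$. Put $X_z=\int_0^T\rho_zx_z\,dt$. Integrating the equations for $x_3$ and $x_p$ gives
\begin{equation}\label{mom}
\Lambda=X_c+mX_b,\qquad 2\Lambda=X_a+X_c,\qquad\text{so}\qquad X_c<\Lambda<X_a.
\end{equation}
If $\Xi$ is any primitive of $\rho_zx_z$, then
\begin{equation}\label{RL}
\frac d{dt}(h_z\Xi-\sin\theta_z)=\dot h_z\,\Xi.
\end{equation}
For a Kepler orbit, this identity expresses the conservation of one component of the Laplace--Runge--Lenz vector.

\subsection{A light outer body}
When $m$ is large, \eqref{mom} forces body 1 to be fast. Identity \eqref{RL} then shows that body 2 cannot deflect it enough.

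\begin{proof}[Proof of Theorem \ref{noBH}]
We have $\nu<0.01$ and $0.99<2\mu<1$. Suppose there is a Broucke--H\'enon arc, and scale it so that $S=1$. By \eqref{energy}, $\omega^2<\mu/2+2\nu$, so $\omega<0.52$. Write $x=x_p$ and $W=-\dot x$. By \eqref{x3}, $1\le x_3\le1+\nu\Lambda s$. Moreover
\[x_a=(1+\nu)x-x_3,\qquad x_b=2(x_3-\nu x),\qquad x_c=x_3+2\mu x.\]
By \eqref{eq1}, $-\ddot y_b\le\nu\rho_cy_c\le\nu x_c^{-2}$. Therefore
\begin{equation}\label{yb}
|y_b|\le s\Big(2\omega+\nu\int_t^Tx_c^{-2}\,dt\Big).
\end{equation}

\textbf{Step 1:} $\Lambda>2.7$.

Suppose $\Lambda\le2.7$. Since $x_a(0)>0$, we have $x(0)>0.74$. After the last time at which $x=0.74$, we have $-x_a\ge1-1.01x>0$. On this interval $W\ge\Lambda-X_c/2>0$ and $\ddot x\le\frac12(1-1.01x)^{-2}$. Hence
\[W^2\le\Lambda^2+\frac{x}{1-1.01x}<3.2^2,\]
and the interval is longer than $0.23$. For $s\le0.23$ we get $1.985\le x_b\le2.013$, and $|y_b|\le0.24$ by \eqref{yb}. Thus $\rho_bx_b\ge0.238$ there. Now \eqref{mom} gives $\Lambda>50\cdot0.238\cdot0.23>2.7$, a contradiction.

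\textbf{Step 2:} Bounds on the last part of the arc.

Put
\[\Xi=\frac\Lambda2-\int_t^T\rho_ax_a\,dt,\qquad \Theta=\frac{3\Lambda}2-\int_t^T\rho_cx_c\,dt.\]
Then $2W=\Xi+\Theta$. By \eqref{mom}, $\Theta>0$ and $\Xi(0)<0$. Let $t_0$ be the last zero of $\Xi$. From now on we work on $[t_0,T]$, where $0\le\Xi\le2W$ and $\Theta\le2W$. In particular $x$ is monotone. Since $d(\Theta^2)/dt\le4W(1+2\mu x)^{-2}$, Step 1 gives
\[\Theta^2\ge\tfrac94\Lambda^2-\tfrac2\mu\ge(1.3\Lambda)^2.\]
So $W\ge0.65\Lambda$, and
\[\Lambda s\le1.54x,\qquad s\le0.57x,\qquad \int_{t_0}^Tx_c^{-2}\,dt\le0.58.\]
It follows that $|y_b|\le0.6x$ and $x_b\le2+0.011x$, while $r_c\ge1+0.99x$. Comparing squares, we find $r_c>r_b$ for $x\ge1.2$. Thus
\begin{equation}\label{cut}
\dot h_a\le0\quad\text{where }x\ge1.2.
\end{equation}

Let $N=v/\Lambda=Y+\omega/\Lambda$. The function $y_2=\nu y_p-y_b/2$ is concave, since $\ddot y_2=-\nu\rho_ay_a+\mu\rho_by_b$. Hence
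\[\tfrac12|y_b|\le y_2\le\nu Y+\omega s\le1.56Nx_c.\]
Next, $\ddot y_p\le\rho_c|y_b|/4\le0.78Nx_c^{-2}$ and $\dot y_p(T)=0$, so $y_p\le N(1+0.26x)\le Nx_c$. For $x\le1.2$ we obtain
\begin{equation}\label{D}
D=x_by_p+|y_b|x\le Nx_c(2x_3+3.12x)\le Nx_c(2x_c+1.14x)\le2.63Nx_c^2.
\end{equation}

\textbf{Step 3:} The contradiction.

Integrate \eqref{RL} for $z=a$ over $[t_0,T]$. We have $\sin\theta_a(t_0)\ge0$ and $\sin\theta_a(T)\le Y\le N$. Using \eqref{torque}, \eqref{cut}, \eqref{D} and $\Xi\le2W$, we get
\[\tfrac12N\Lambda^2\le N+2.63N\int_0^{1.2}\frac{2\mu\,dx}{1+2\mu x}\le N(1+2.63\log2.2)<3.1N.\]
So $\Lambda^2<6.2$, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mini}]
Suppose a minimizer is collision-free. As in \cite{KY}, replace $b$ by $|x_b|-i|y_b|$ and $p$ by $|x_p|+i|y_p|$. This preserves the boundary conditions, $\int K\,dt$, $r_b$ and $r_p$, and does not increase $|b\cdot p|$. So it neither increases $U$ nor decreases $\min(r_a,r_c)$.

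The new path is a collision-free minimizer. It is therefore an admissible solution, with the natural boundary conditions $\dot x_b(1)=\dot y_p(1)=0$. It does not lie on the $x$-axis, because $r_a(1)=r_c(1)$. Lemma \ref{strict} gives $y_p(1)>0$ and $\dot x_p(1)<0$. It is thus a Broucke--H\'enon arc, contrary to Theorem \ref{noBH}.
\end{proof}

\subsection{A heavy outer body}
We now scale so that $S^2+Y^2=1$, and write the final data as
\begin{equation}\label{data}
a=-e^{-i\delta},\qquad c=e^{i\delta},\qquad \dot a=(u+iv)a,\qquad \dot c=(-u+iv)c.
\end{equation}
For $\mu=0$, the vectors $a$ and $c$ solve $\ddot z=-\rho_zz$ and satisfy $c(T+t)=-\overline{a(T-t)}$. On ellipses their mean anomalies at time $T$ are thus opposite, say $M$ and $-M$.

For $0<e\le1$, let $\mathcal K_e$ be the following solution with $\mu=0$ and $v\geq0$. Both ellipses have eccentricity $e$. At $t=0$, $a$ is at pericenter and $c$ at apocenter, both on the half-line $[0,\infty)$, and $T$ is a quarter period. Then $M=\pi/2$.

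\begin{lemma}\label{kepler}
For any sequence of Broucke--H\'enon arcs with $m_n\to0$, the numbers $(\delta,u,v,T)$ converge along a subsequence to those of some $\mathcal K_e$ with $0<e\le1$.
\end{lemma}
\begin{proof}
\textbf{Step 1:} The data are bounded.

By \eqref{energy}, $\nu\Lambda^2+\omega^2<2\nu+\mu/(2S)$. We claim that $\mu/S\to0$. Otherwise, pass to a subsequence on which $\mu/S$ is bounded below. Measure length in units of $S\to0$ and time in units of $(S^3/\mu)^{1/2}$. The velocities at $s=0$ are then bounded, and $p$ cannot reach the $x$-axis in bounded time. So $b$ converges to a regularized Kepler motion that starts at an apsis and stays in a closed quadrant for all $s\ge0$. But every such motion turns through more than $\pi/2$. This proves the claim.

Pass to a subsequence along which the data converge and $T_n\to T^0\in[0,\infty]$. We mark limits by a superscript $0$. Let $a^0(s),c^0(s)$ be the backward Kepler motions with the limit data, and $b^0=c^0-a^0$. Their energy is nonpositive. Let $s_*\le\infty$ be the first time at which $a^0$ or $c^0$ reaches the origin.

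\textbf{Step 2:} For each $s_1<s_*$, the arcs converge to $(a^0,c^0)$ uniformly for $s\le\min(s_1,T_n)$. Unless $b^0\equiv0$, the convergence is in $C^1$, and $b^0(s)\ne0$ for $s>0$ in this range.

First let $S^0=\omega^0=0$, that is, $b^0\equiv0$. The function $f=x_b-y_b\ge r_b$ satisfies $\ddot f\le Cf$ while $r_a,r_c$ are bounded below, by \eqref{eq1}. Hence $b\to0$ uniformly, and $p\to a^0=c^0$.

In the other cases we must show that $\mu\int r_b^{-2}\,ds\to0$. Near $s=0$ this is clear if $S^0>0$. If $S^0=0<\omega^0$, then $r_b^2\ge S^2+\omega^2s^2$ as long as $\dot b$ has changed by at most $\omega$. The integral is then $O(\mu/(S\omega))=o(1)$, so this condition persists on a fixed time interval.

The convergence continues as long as $b^0\ne0$. If $u^0=0$, the angle between $a^0$ and $c^0$ is a nonzero constant. If $u^0\ne0$, the equality $r_{a^0}=r_{c^0}$ first recurs after half a period, and never on a parabola. By then one vector has reached the origin, or the two together have turned through $2\pi$. On our arcs they turn together through at most $3\pi/2$. So $b^0$ does not vanish again in the stated range.

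In particular $T^0>0$, because $\theta_a$ changes by at least $\pi/2$ along each arc.

\textbf{Step 3:} The case $v^0>0$.

Here $s_*=\infty$, and $T^0<\infty$ because $0\le\theta_a\le\pi$. Suppose $b^0\equiv0$. For large $n$, $b$ is then the shortest side at all times, so $\dot h_a\le0\le\dot h_c$. Apply \eqref{RL} with $\Xi=\int_0^t\rho_zx_z\,dt$. For $z=c$, integration over $[0,T]$ gives $vX_c\ge Y$. For $z=a$, integration from the last zero of $\Xi$ gives $vX_a\le Y$. This contradicts \eqref{mom}.

So at $s=T^0$ both limit motions are at apsides, with $0<a^0<c^0$. Their mean anomalies there are $0$ and $\pi$ modulo $2\pi$. As $T^0$ is less than half a period, it is a quarter period. The limit is $\mathcal K_e$ with $0<e<1$.

\textbf{Step 4:} The case $v^0=0$.

Since $x_c\ge x_3\ge S$, \eqref{mom} gives $\Lambda>X_c\gtrsim S$. Suppose $\Lambda^0=0$, so that $S^0=0$. For $s\le1$ we have $x_b\le2x_3\le2(S+\Lambda s)\lesssim\Lambda$. By \eqref{eq2} there is a fixed small $\epsilon>0$ such that $x_p\ge\epsilon\Lambda/2$ at $s=\epsilon$. Then $x_c\ge x_3\ge\nu\epsilon\Lambda/2$ for all $s\ge\epsilon$, and $X_c<\Lambda$ bounds $\int_\epsilon^{T_n}\rho_c\,ds$. But $c^0$ falls along the positive imaginary axis and reaches the origin at $s_*$, no later than $a^0$. Since $y_c=0$ at $t=0$, we have $T^0\ge s_*$. This contradicts $\int_\epsilon^{s_*}\rho_{c^0}\,ds=\infty$.

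Thus $\Lambda^0>0$, and $v^0=0$ gives $Y^0=\omega^0=0$. The limit lies on the $x$-axis, and $a^0<0$ falls to the origin at $s_*$. Since $a>0$ at $t=0$, we have $T^0\ge s_*$. In Levi-Civita variables the convergence extends through $s_*$. If $T^0>s_*$, then $a$ would turn through nearly $2\pi$. So $T^0=s_*$. The acceleration of $q_3$ is bounded near $s_*$, and $q_3\to c^0$. Hence $\dot x_3(0)=0$ places $c^0(s_*)$ at apocenter, and the limit is $\mathcal K_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m\ge50$, the set $\mathcal C_m$ has the required properties by Theorems \ref{cont} and \ref{noBH}.

For small $m$ we first continue the arcs $\mathcal K_e$. Fix $e_0\in(0,1)$ and put $\eta_0=(1-e_0^2)^{1/2}$. Allow $\delta$ and $v$ in \eqref{data} to have either sign. Replace $(u,v)$ by the Kepler elements $M$ and $\eta=\pm(1-e^2)^{1/2}$, where $\eta$ has the sign of $v$. These are analytic coordinates near $\{M=\pi/2,\ |\eta|\le\eta_0\}$. The arcs $\mathcal K_e$ with $e\ge e_0$ and their mirror images form a compact curve parametrized by $\eta$.

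Integrate backward from data near this curve, using $q_3$ and the Levi-Civita variable $w$ with $w^2=a$. The sides $b,c$ stay away from zero, so the flow is analytic in the data and in $\mu$, including at $\mu=0$. Stop at the pericenter of $a$, which is a simple zero of $w\cdot w'$. There $-w'^2\neq0$, and it is a positive multiple of $a$ if $a\ne0$. At this instant put
\[\Phi_1=q_3\cdot\dot q_3,\qquad \Phi_2=\arg(-w'^2/q_3).\]
For $\mu=0$ we have $q_3=c$, with mean anomaly $-2M$. So $\Phi_1$ is independent of $\delta$ and has a simple zero at $M=\pi/2$, while $\partial\Phi_2/\partial\delta=-2$. By the implicit function theorem, for small $m$ the zeros of $(\Phi_1,\Phi_2)$ in a fixed neighborhood of the curve form a graph $\Gamma_m$ over $|\eta|\le\eta_0$. It is $C^1$-close to the unperturbed graph.

Reflection in the $x$-axis changes the signs of $\delta$ and $\eta$. By uniqueness, the point $\eta=0$ of $\Gamma_m$ is collinear, and so it is a Schubart arc. Thus $\delta$ and the value of $h_a$ at pericenter both vanish at $\eta=0$. For $\mu=0$ both have positive derivative there and are positive for $\eta>0$. The same holds for small $m$. Hence each point of $\Gamma_m^+=\Gamma_m\cap\{\eta>0\}$ is collision-free, and after a rotation it is a symmetric arc.

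Now suppose the theorem fails for a sequence $m_n\to0$. By Theorem \ref{cont}, the closure of each $\mathcal C_{m_n}$ contains a Broucke--H\'enon arc. By Lemma \ref{kepler}, we may assume that their data and durations converge to those of some $\mathcal K_e$. Choose $e_0<e$. For large $n$ these arcs are zeros of $(\Phi_1,\Phi_2)$ in the above neighborhood, with $v>0$. So they lie on $\Gamma_{m_n}^+$. Then $\mathcal C_{m_n}\cup\Gamma_{m_n}^+$ is connected and has a Schubart arc in its closure, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{levels}]
Uniform convergence of solutions implies $C^1$ convergence away from collisions, so the scale invariant quantity $-EJ^2$ is continuous on the family and at the Schubart arc. It vanishes at that arc. Along the Poincar\'e arcs, $E$ tends to a negative constant and $J\sim2\mu\nu\theta^{-1/3}$, so $-EJ^2\to\infty$. By connectedness it takes every positive value. Scaling adjusts $E$, and a reflection changes the sign of $J$.
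\end{proof}

\end{document}
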